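\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\re}{\mathbf R}
\newcommand{\op}{\operatorname{Op}^w}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The error in Flandrin's inequality]{The error in Flandrin's
inequality for dilated convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate by how much the integral of a Wigner distribution over a
dilate of a planar convex body can exceed the energy of the signal. The
excess decays faster than every power of the area exactly when the boundary
is smooth with positive curvature, and exponentially exactly when it is
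analytic with positive curvature. We also show that $\sqrt 2$ is the
critical radius of analyticity for perturbations of the disc to have no
excess at any scale.
\end{abstract}

\keywords{Wigner distribution, Weyl calculus, Flandrin's conjecture, convex
bodies, Radon transform, Hermite functions}

\subjclass[2020]{81S30, 47G30, 44A12, 52A10, 35A18}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about integrals of Wigner distributions over large convex
subsets of the phase plane. We find conditions on the boundary under which
such integrals exceed the energy of the signal by a negligible amount, or
not at all, and we show that the conditions cannot be relaxed.

The Wigner distribution $W_f$ of $f\in \mathscr S(\re)$ is a real function on
$\re^2$ with integral $\|f\|_{L^2}^2$. Flandrin \cite{Fl} conjectured that
\begin{equation}\label{Flandrin}
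\int_K W_f(X)\,dX\le \|f\|_{L^2}^2
\end{equation}
for every convex set $K$. The conjecture is false \cite{DDL}. For a convex
body $K$, that is a compact convex set with interior points, we measure its
failure at scale $\lambda>0$ by the \emph{excess}
\begin{equation*}
E_K(\lambda)=\max\Big(0,\ \sup_{\|f\|_{L^2}=1}\int_{\lambda K}W_f(X)\,dX-1\Big).
\end{equation*}
This is the amount by which the largest eigenvalue of the Weyl operator
$\op(1_{\lambda K})$ exceeds one.

Our first result describes the bodies for which the conjecture is true up to
a negligible error. For every convex body $K\subseteq\re^2$ we have, as
$\lambda\to\infty$,
\begin{align*}
E_K(\lambda)=O(\lambda^{-N})\ \text{for all }N
\quad&\Longleftrightarrow\quad
\partial K\ \text{is smooth with positive curvature},
\\[1ex]
E_K(\lambda)=O(e^{-c\lambda^2})\ \text{for some }c>0
\quad&\Longleftrightarrow\quad
\partial K\ \text{is analytic with positive curvature}.
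\end{align*}
The second rate cannot be improved: some analytic bodies with positive
curvature satisfy $E_K(\lambda)\ge e^{-\lambda^2}$ for arbitrarily large
$\lambda$.

Our second result concerns \eqref{Flandrin} with no error term. For a real
function $\psi(\phi)=\sum \widehat\psi(m)e^{im\phi}$ on the circle and
$\rho>1$ set
\begin{equation}\label{Kpsi}
\begin{aligned}
K_\psi&=\{\,s(\cos\phi,\sin\phi)\ ;\ 0\le s\le 1+\psi(\phi)\,\},
\\
\|\psi\|_\rho&=\sum_{m\in\mathbf Z}|\widehat\psi(m)|\,\rho^{|m|}.
\end{aligned}
\end{equation}
There exists $\ep>0$ such that all dilates of all $K_\psi$ with
$\|\psi\|_\rho\le\ep$ satisfy \eqref{Flandrin} if and only if
\begin{equation*}
\rho>\sqrt 2 .
\end{equation*}
By affine invariance there is a corresponding statement near every ellipse.

Inequality \eqref{Flandrin} was proved for discs in \cite{Fl}, see also
\cite{BDW}, and for balls in higher dimension by Lieb and Ostrover \cite{LO}.
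Delourme, Duyckaerts and Lerner \cite{DDL} disproved it for a quadrant and
for large squares. Lerner's memoir \cite{Le} contains a proof of this without
numerical computations, and an account of the conics. For general convex
bodies, Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO} obtained
$E_K(\lambda)=O(\lambda^\ep)$ for every $\ep>0$, and Trapasso \cite{Tr}
recently bounded $E_K(\lambda)$ by an absolute constant. We know of no
published upper bound that tends to zero for a body other than an ellipse.

In \cite[Section~5.3]{DDL} the problem is posed of finding a geometric
condition on a compact set that ensures \eqref{Flandrin}. The examples given
there, sets of small area and discs with a tiny set attached, do not persist
under dilation. For convex bodies, our first result solves the problem up to
negligible errors at large scales, and the second gives a sharp local
solution of the exact problem. We do not decide which analytic bodies far
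from the ellipses have zero excess.

The upper bounds rest on the fact that $W_f$ has non-negative integrals along
lines, which is the basis of quantum tomography \cite{BB}. We combine this
with the inversion formula for the Radon transform, applied to $1_K$. That
formula involves the Hilbert transform of the chord length of $K$, which was
used for another purpose in \cite{AKRY}. Near the disc a remainder is left,
and we treat it as an infinite matrix with geometric off-diagonal decay in
the Hermite basis.

Section \ref{sec1} collects what we need on Wigner distributions, the Radon
transform and Hermite functions. Section \ref{sec2} contains the upper bounds
(Theorems \ref{Thm:Suff} and \ref{Thm:Disc}), and Section \ref{sec3} their
converses (Theorems \ref{Thm:Nec} and \ref{Thm:NecDisc}). Two estimates for
Hermite functions are proved in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
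%%%%%%%%%%%%%%%%%%%%%%%%%%

Smooth means $C^\infty$ and analytic means real analytic. The letters $c$ and
$C$ denote positive constants that may change from line to line and never
depend on $\lambda$. We write $e_\theta=(\cos\theta,\sin\theta)$ and
$e_\theta^\perp=e_{\theta+\pi/2}$ for $\theta\in\mathbf T=\re/2\pi\mathbf Z$.

\subsection{Wigner distributions and Weyl operators}

For $f,g\in\mathscr S(\re)$ let
\begin{equation*}
W_{f,g}(x,\xi)=\frac1{2\pi}\int f(x+y/2)\,\overline{g(x-y/2)}\,e^{-iy\xi}\,dy,
\qquad W_f=W_{f,f}.
\end{equation*}
The Weyl operator with symbol $a$ is defined by $(\op(a)f,g)=\int aW_{f,g}$.
We use the following standard facts \cite{Fo}. We have
\begin{equation*}
|W_{f,g}|\le\pi^{-1}\|f\|_{L^2}\|g\|_{L^2}
\quad\text{and}\quad
\|\op(a)\|\le(2\pi)^{-1/2}\|a\|_{L^2}.
\end{equation*}
If $\Phi$ is an affine map of $\re^2$ with determinant one, then
$W_f\circ\Phi=W_{Uf}$ for a unitary $U$ that preserves $\mathscr S(\re)$.
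With
\begin{equation*}
\gamma_\tau(X)=(\pi\tau)^{-1}e^{-|X|^2/\tau},\qquad
g_\tau(t)=(\pi\tau)^{-1/2}e^{-t^2/\tau},
\end{equation*}
we have $W_f*\gamma_1\ge0$. Finally the coherent states
$\varphi_X(t)=\pi^{-1/4}e^{i\xi t-(t-x)^2/2}$, where $X=(x,\xi)$, satisfy
\begin{equation}\label{coherent}
W_{\varphi_X,\varphi_Y}(Z)=\kappa\,\gamma_1\Big(Z-\frac{X+Y}2\Big)\,
e^{i\,\mathcal J(X-Y)\cdot Z},
\qquad \mathcal J(x,\xi)=(\xi,-x),
\end{equation}
where $|\kappa|=1$, and $\kappa=1$ when $X=Y$.

The definition of $E=E_K(\lambda)$ makes sense for every bounded measurable
set $K$. If $A=I-\op(1_{\lambda K})$ and $\lambda\ge1$, then $A+E\ge0$ and
$E\le\|A\|\le C\lambda$, where $C$ depends only on an upper bound for the
area of $K$. The Cauchy--Schwarz inequality for $A+E$ gives
\begin{equation}\label{CS}
|((A+E)f,g)|^2\le C\lambda\,\big((Af,f)+E\big),
\qquad \|f\|_{L^2}=\|g\|_{L^2}=1 .
\end{equation}

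\subsection{The Radon transform}

For functions $w$ on $\re^2$ and $G$ on $\mathbf T\times\re$ set
\begin{equation*}
\cR w(\theta,t)=\int w(te_\theta+se_\theta^\perp)\,ds,
\qquad
\cR^*G(X)=\frac1{2\pi}\int_{\mathbf T}G(\theta,X\cdot e_\theta)\,d\theta .
\end{equation*}
With the pairing $\langle G_1,G_2\rangle=(2\pi)^{-1}\iint G_1G_2\,dt\,d\theta$
we have $\langle G,\cR w\rangle=\int w\,\cR^*G$. Moreover
$\Delta\cR^*=\cR^*\partial_t^2$ and $\cR(w*\gamma_\tau)=(\cR w)*g_\tau$, where
the last convolution acts on $t$.

Let $h_k$ be the normalized Hermite functions. The marginal property of $W_f$
and its covariance under rotations give (cf. \cite{BB,Fo})
\begin{equation}\label{marginal}
\cR W_f(\theta,t)=\Big|\sum_{k\ge0}e^{-ik\theta}f_k\,h_k(t)\Big|^2,
\qquad f_k=(f,h_k).
\end{equation}
In particular $\cR W_f\ge0$.

\subsection{Chord lengths}

Let $K$ be a convex body. The chord length $L=\cR1_K$ is supported, for fixed
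$\theta$, in the interval
$I_\theta=[t_-(\theta),t_+(\theta)]=\{X\cdot e_\theta\,;\,X\in K\}$. Put
$d(\theta,t)=\dist(t,I_\theta)$, and note that
\begin{equation}\label{dist}
d(\theta,X\cdot e_\theta)\le\dist(X,K).
\end{equation}
Define
\begin{equation*}
F(\theta,t)=\frac12|D_t|L(\theta,t)
=\frac1{2\pi}\,\partial_t\ \pv\!\int\frac{L(\theta,s)}{t-s}\,ds .
\end{equation*}
Outside $I_\theta$ this means
\begin{equation}\label{Fout}
F(\theta,t)=-\frac1{2\pi}\int\frac{L(\theta,s)}{(t-s)^2}\,ds<0,
\qquad\text{so}\quad |F|\le Cd^{-2},\quad |\partial_tF|\le Cd^{-3}.
\end{equation}

\begin{lemma}\label{Lem:chord}
Suppose $\partial K$ is smooth (analytic) with positive curvature.
\begin{enumerate}
\item We have $F\in L^{3/2}(\mathbf T\times\re)$ and
$\int_Kw=\langle F,\cR w\rangle$ for $w\in\mathscr S(\re^2)$. Hence
$\cR^*F=1_K$ almost everywhere.
\item There are $d_0>0$ and a smooth (analytic) function $B$ near
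$\{d\le d_0\}$ such that $G=B-F$ vanishes when $t$ is interior to
$I_\theta$, and
\begin{equation*}
1\le G\le Cd^{-1/2}\quad\text{when}\quad 0<d\le d_0 .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for $t\in I_\theta$
\begin{equation*}
L=\mu\,\omega,\qquad \omega=\sqrt{(t-t_-)(t_+-t)},
\end{equation*}
where $\mu$ is positive and smooth (analytic) near $\{d=0\}$. For interior
$t$ this follows from the implicit function theorem. Near the point where
$X\cdot e_\theta=t_+$, the Morse lemma with the parameter $\theta$ gives a
coordinate $v$ on $\partial K$ such that $X\cdot e_\theta=t_+-v^2$. Then
$L=|V(v)-V(-v)|$, where $V=X\cdot e_\theta^\perp$ and $V'(0)\ne0$. An odd
function of $v$ is $v$ times a function of $v^2$, and the latter is smooth
(analytic) jointly with the parameter \cite{Wh}. The endpoint $t_-$ is
similar, and the claim follows.

Thus $\partial_tL\in L^{3/2}$, and so is $F$, which is half its Hilbert
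transform. The identity in (1) is Parseval's formula in polar coordinates,
because the Fourier transform of $\cR w(\theta,\cdot)$ is the restriction of
that of $w$ to $\re e_\theta$ (cf. \cite[Chapter~II]{Na}).

Let $t_0=(t_++t_-)/2$. The function $\pv\int_{I_\theta}\omega(s)(t-s)^{-1}ds$
equals $\pi(t-t_0)$ in $I_\theta$, and
\begin{equation*}
\pi(t-t_0)-\pi\sgn(t-t_0)\sqrt{(t-t_-)(t-t_+)}
\end{equation*}
outside. Set
\begin{equation*}
B=\frac1{2\pi}\,\partial_t\Big(\pi\mu(t)(t-t_0)
-\int_{I_\theta}\frac{\mu(t)-\mu(s)}{t-s}\,\omega(s)\,ds\Big).
\end{equation*}
The affine substitution that maps $I_\theta$ onto $[-1,1]$ shows that $B$ is
smooth (analytic). We have $B=F$ inside $I_\theta$, and outside
\begin{equation*}
B-F=\tfrac12\,\partial_t\Big(\sgn(t-t_0)\,\mu\,\sqrt{(t-t_-)(t-t_+)}\Big).
\end{equation*}
This lies between $cd^{-1/2}$ and $Cd^{-1/2}$ for small $d$, which gives (2).
\end{proof}

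\begin{rem}
For the unit disc $F=1$ when $|t|<1$. Hence $F\le1$ almost everywhere, and
Flandrin's theorem for discs follows at once from Lemma \ref{Lem:chord}~(1)
and $\cR W_f\ge0$. According to \cite{AKRY}, ellipses are the only smooth
convex bodies for which $F$ is a polynomial in $t$ on each $I_\theta$.
\end{rem}

\subsection{Hermite functions}

We have $W_{h_k,h_l}(se_\phi)=\pi^{-1}e^{i(l-k)\phi}\ell_{k,l}(s)$ for
$s\ge0$, where
\begin{equation}\label{generating}
\sum_{k,l\ge0}\frac{z^kw^l}{\sqrt{2^{k+l}\,k!\,l!}}\,\ell_{k,l}(s)
=\exp\big(-s^2+s(z+w)-zw/2\big).
\end{equation}
This follows from the generating function of the $h_k$ by evaluating a
Gaussian integral. The decay of $h_k$ is governed by
\begin{equation*}
S_k(s)=\int_0^s(u^2-2k)_+^{1/2}\,du .
\end{equation*}
The next two lemmas are proved in the Appendix. The first one is the source
of the number $\sqrt2$.

\begin{lemma}\label{Lem:Laguerre}
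For all $k,l\ge0$ and $s\ge0$,
\begin{equation*}
|\ell_{k,l}(s)|\le C\,2^{|k-l|/2}\,(1+k)^{1/4}(1+l)^{1/4}\,e^{-S_k(s)-S_l(s)} .
\end{equation*}
\end{lemma}

\begin{lemma}\label{Lem:tails}
Let $\eta>0$ and $\lambda\ge1$, and set
\begin{equation*}
p_k=\int_{|t|>(1+\eta)\lambda}h_k(t)^2\,dt .
\end{equation*}
With constants that depend only on $\eta$,
\begin{alignat*}{2}
p_k&\ge\exp\big(-2S_k((1+\eta)\lambda)-C\lambda\big)
&\quad&\text{if}\quad 2k\le(1+2\eta)^2\lambda^2,
\\
p_k&\ge c&&\text{if}\quad 2k>(1+2\eta)^2\lambda^2 .
\end{alignat*}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bounds for the excess of smooth and analytic bodies}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the two sufficient conditions. The first holds for all
sufficiently regular bodies, and the second removes the error near the disc.

\begin{thm}\label{Thm:Suff}
Let $K\subseteq\re^2$ be a convex body whose boundary is smooth with positive
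curvature. Then, as $\lambda\to\infty$,
\begin{enumerate}
\item $E_K(\lambda)=O(\lambda^{-N})$ for every $N$;
\item if $\partial K$ is analytic, then $E_K(\lambda)=O(e^{-c\lambda^2})$ for
some $c>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Thm:Disc}
For every $\rho>\sqrt2$ there is $\ep>0$ with the following property. If
$\psi$ is real and $\|\psi\|_\rho\le\ep$, then $K_\psi$ in \eqref{Kpsi} is a
convex body and
\begin{equation*}
\int_{\lambda K_\psi}W_f(X)\,dX\le\|f\|_{L^2}^2,
\qquad \lambda>0,\quad f\in\mathscr S(\re).
\end{equation*}
\end{thm}

Two lemmas precede the proofs. In both, $K$ is as in Theorem \ref{Thm:Suff}.
The first reduces the operator inequality to two pointwise ones.

\begin{lemma}\label{Lem:criterion}
Let $\tau=\lambda^{-2}$ and $\ep_1,\ep_2\ge0$. Suppose $D$ is a bounded
measurable function on $\mathbf T\times\re$ such that, almost everywhere,
\begin{equation*}
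F\le D*g_\tau+\ep_1\qquad\text{and}\qquad \cR^*D\le1+\ep_2 .
\end{equation*}
Then $E_K(\lambda)\le\ep_1+\ep_2$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^2}=1$ and $w(X)=\lambda^2W_f(\lambda X)$. Then $\int w=1$,
$\cR w\ge0$ and $w*\gamma_\tau\ge0$. By Lemma \ref{Lem:chord}~(1),
\begin{align*}
\int_{\lambda K}W_f=\langle F,\cR w\rangle
&\le\ep_1+\langle D*g_\tau,\cR w\rangle
\\
&=\ep_1+\int(w*\gamma_\tau)\,\cR^*D\le1+\ep_1+\ep_2 .\qedhere
\end{align*}
\end{proof}

The second lemma says that the lines passing close to $K$ contribute little
at points further away.

\begin{lemma}\label{Lem:collar}
Let $G$ and $d_0$ be as in Lemma \ref{Lem:chord}. If $0<\eta\le d_0$ and
$R=\dist(X,K)\ge2\eta$, then
\begin{equation*}
\cR^*\big(G\,1_{\{0<d\le\eta\}}\big)(X)\le C\sqrt{\eta/R}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $q(\theta)=X\cdot e_\theta-t_+(\theta)$. Since
$d(\theta,X\cdot e_\theta)=\max(q(\theta),q(\theta+\pi),0)$, it suffices to
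estimate the integral of $q^{-1/2}$ over $\{0<q\le\eta\}$.

Let $Z\in\partial K$ be the point with outer normal $e_\theta$. Then
$q=(X-Z)\cdot e_\theta$ and $q'=(X-Z)\cdot e_\theta^\perp$. By Blaschke's
rolling theorem, $K$ contains the disc of a fixed radius $r_0$ which is
tangent to $\partial K$ at $Z$. When $0<q\le\eta$ we therefore have
\begin{equation*}
R\le\big((r_0+q)^2+(q')^2\big)^{1/2}-r_0\le\frac R2+\frac{(q')^2}{2r_0},
\end{equation*}
that is $|q'|\ge\sqrt{r_0R}$.

The set $\{q>0\}$ is an arc, by convexity of the support function, and $q$
has no critical value in $(0,\eta]$. Hence $\{0<q\le\eta\}$ consists of two
arcs on which $q$ is monotone, and the integral is at most
$4\sqrt{\eta/(r_0R)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Suff}]
Let $B$, $G$ and $d_0$ be as in Lemma \ref{Lem:chord}, and let
$\tau=\lambda^{-2}$ be small. Fix $M\ge2$ so large that the bound in Lemma
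\ref{Lem:collar} is at most $3/4$ when $R\ge M\eta$. We treat the two
statements together, with the parameters
\begin{alignat*}{4}
J&=N,&\qquad\eta&=\tau^{1/10},&\qquad\ep_\tau&=\tau^N&\qquad&\text{for (1)},
\\
J&=\lfloor\delta/\tau\rfloor,&\eta&=d_0/M,&\ep_\tau&=e^{-c/\tau}&&\text{for (2)}.
\end{alignat*}
Here $\delta$ and $c$ are small positive constants. In both cases
$M\eta\le d_0$ and $\eta^{-2}e^{-\eta^2/(16\tau)}=O(\ep_\tau)$.

\emph{Step 1: the backward heat flow.} For $0\le s\le\tau$ set
\begin{equation*}
B_s=\sum_{j=0}^J\frac{(-s/4)^j}{j!}\,\partial_t^{2j}B,
\quad\text{so that}\quad
\Big(\partial_s+\frac14\partial_t^2\Big)B_s
=\frac{(-s/4)^J}{4\,J!}\,\partial_t^{2J+2}B .
\end{equation*}
Uniformly on $\{d\le d_0\}$ we have
\begin{equation}\label{heat}
B_s=B+O(\tau),\qquad\partial_tB_s=O(1),\qquad
\Big(\partial_s+\frac14\partial_t^2\Big)B_s=O(\ep_\tau).
\end{equation}
In case (1) this is clear. In case (2) we have
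$|\partial_t^kB|\le C_0^{k+1}k!$, and $(2j)!\le4^jj!\,j^j$. The $j$th term of
$B_s$ is thus at most $C_0(C_0^2\tau j)^j$. Choose $\delta$ with
$C_0^2\delta\le e^{-1}$, so that $C_0^2\tau j\le e^{-1}$ for $j\le J$. The
terms with $j\ge1$ then add up to $O(\tau)$. The same estimate, with an extra
factor $C(j+1)$, bounds $\partial_tB_s$. The last expression in \eqref{heat}
is at most $C(J+1)^2e^{-J}$.

By \eqref{dist} the function $u=\cR^*B-1$ is smooth (analytic) where
$\dist(X,K)\le d_0$, and by Lemma \ref{Lem:chord} it vanishes on $K$. In case
(2) it vanishes identically. In case (1) each of its derivatives is
$O(\dist(X,K)^{10N})$. Since $\cR^*\partial_t^{2j}B=\Delta^j(1+u)$, we get in
both cases
\begin{equation}\label{backproj}
\cR^*B_\tau(X)=1+O(\ep_\tau)\quad\text{when}\quad\dist(X,K)\le M\eta .
\end{equation}

Now define
\begin{equation*}
D=\begin{cases}B_\tau&\text{if }d\le\eta,\\ F+\frac14&\text{if }d>\eta.\end{cases}
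\end{equation*}
Then $|D|\le C\eta^{-2}$ by \eqref{Fout}. For small $\tau$ we have
$|B_\tau-B|\le1/4$. Since $G\ge1$ it follows that
\begin{equation}\label{order}
F+\tfrac14\le B_\tau\quad\text{when}\quad0<d\le d_0 .
\end{equation}

\emph{Step 2: $F\le D*g_\tau+O(\ep_\tau)$.} Fix $\theta$. We shall use
$\int_{|t|\ge r}g_s\,dt\le e^{-r^2/s}$.

Suppose first that $d(\theta,t)\le\eta/2$. Let $\chi$ be a cutoff function of
$t$, equal to one where $d\le3\eta/4$ and supported where $d\le\eta$, with
$\chi'=O(\eta^{-1})$ and $\chi''=O(\eta^{-2})$. Since
$\partial_sg_s=\frac14\partial_t^2g_s$,
\begin{equation*}
(\chi B_\tau)*g_\tau(t)-B(t)
=\int_0^\tau\Big(\big(\partial_s+\tfrac14\partial_t^2\big)(\chi B_s)\Big)*g_s(t)\,ds .
\end{equation*}
The terms in which $\chi$ is differentiated are $O(\eta^{-2})$, and they are
supported at distance at least $\eta/4$ from $t$. The same is true of
$D-\chi B_\tau$. Together with \eqref{heat} this gives
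$D*g_\tau(t)=B(t)+O(\ep_\tau)$. As $F\le B$, the assertion follows.

Suppose next that $d(\theta,t)>\eta/2$. By \eqref{order} we have
$D\ge F+\frac14$ on $[t-\eta/4,t+\eta/4]$, and there
$|\partial_tF|\le C\eta^{-3}$. Hence for small $\tau$
\begin{equation*}
D*g_\tau(t)\ge F(t)+\tfrac14-C\eta^{-3}\tau^{1/2}
-C\eta^{-2}e^{-\eta^2/(16\tau)}\ge F(t).
\end{equation*}

\emph{Step 3: $\cR^*D\le1+O(\ep_\tau)$.} By \eqref{order} we have
$D\le B_\tau$ on $\{d\le d_0\}$. If $\dist(X,K)\le M\eta$, the assertion
therefore follows from \eqref{dist} and \eqref{backproj}. For the remaining
points we use
\begin{equation*}
D\le F+\tfrac14+G\,1_{\{0<d\le\eta\}},
\end{equation*}
which holds almost everywhere because $B_\tau\le B+\frac14$. Outside $K$ we
have $\cR^*F=0$ almost everywhere. Lemma \ref{Lem:collar} and the choice of
$M$ give $\cR^*D\le\frac14+\frac34$ almost everywhere on
$\{\dist(X,K)>M\eta\}$.

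Lemma \ref{Lem:criterion} now yields $E_K(\lambda)=O(\ep_\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Disc}]
Choose $\rho_1>\sqrt2$ and $\sigma>0$ with $\rho_1e^\sigma<\rho$, and define
$\eta>0$ by $1+4\eta=\cosh\sigma$. All constants below depend only on these
choices. If $\ep$ is small then $K=K_\psi$ has analytic boundary with
positive curvature, and $I_\theta\subseteq[-1-\eta,1+\eta]$ for all $\theta$.

\emph{Step 1: analytic continuation of $F$.} In the frame
$(e_\theta,e_\theta^\perp)$ the boundary is parametrized by
\begin{equation*}
H(\alpha)=(1+\psi(\theta+\alpha))\cos\alpha,\qquad
V(\alpha)=(1+\psi(\theta+\alpha))\sin\alpha .
\end{equation*}
For $t$ interior to $I_\theta$ we thus have
\begin{equation}\label{pv}
\pv\!\int\frac{L(\theta,s)}{t-s}\,ds
=-\pv\!\int_0^{2\pi}\frac{V(\alpha)H'(\alpha)}{t-H(\alpha)}\,d\alpha .
\end{equation}
On the lines $\operatorname{Im}\alpha=\pm\sigma$ the function $\cos\alpha$
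describes an ellipse which surrounds $[-1-3\eta,1+3\eta]$. For small $\ep$,
Rouch\'e's theorem shows that $t-H$ has exactly two zeros modulo $2\pi$ in
$|\operatorname{Im}\alpha|\le\sigma$. They are the two real simple zeros. The
principal value on the right of \eqref{pv} is therefore the mean of the
integrals along the two lines. Differentiating in $t$ we find that $F=B$
inside $I_\theta$, where
\begin{equation*}
B(\theta,t)=\frac1{4\pi}\sum_\pm\int_0^{2\pi}
\frac{VH'}{(t-H)^2}(\alpha\pm i\sigma)\,d\alpha .
\end{equation*}

For small $\ep$ this formula defines $B$ when $|t|\le1+3\eta$ and
$|\operatorname{Im}\theta|\le\log\rho_1$, because there $\psi(\theta+\alpha\pm
i\sigma)$ and its derivative are $O(\ep)$. The function $B$ is analytic in
$(\theta,t)$ and real for real $\theta$. If $\psi=0$ then $B=1$. Hence
\begin{equation*}
b=(1-B)\,1_{\{|t|\le1+3\eta\}}
\quad\text{satisfies}\quad
|b|\le\delta:=C\ep\quad\text{for}\quad|\operatorname{Im}\theta|\le\log\rho_1 .
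\end{equation*}
We assume $\delta\le1/2$.

\emph{Step 2: a positive part and a remainder.} Put $r=\cR^*b$. Then
\begin{equation*}
1-1_K=\cR^*(1-b-F)+r .
\end{equation*}
The function $1-b-F$ vanishes inside $I_\theta$, and by \eqref{Fout} it is at
least $1/2$ outside. Let $T=\op(r(\cdot/\lambda))$, and let $p_k$ be given by
the formula in Lemma \ref{Lem:tails}. Integration of \eqref{marginal} in
$\theta$ gives
\begin{equation}\label{split}
\|f\|_{L^2}^2-\int_{\lambda K}W_f\ \ge\ \frac12\sum_kp_k|f_k|^2+(Tf,f).
\end{equation}
It remains to show that
\begin{equation}\label{goal}
|(Tf,f)|\le C\delta\sum_kp_k|f_k|^2,\qquad\lambda>0 .
\end{equation}

The remainder has three properties. First, $\cR W_f\ge0$ implies
$|(Tf,f)|\le\delta\|f\|_{L^2}^2$. Secondly, in the disc $|X|<1+3\eta$ the
function $r=1-\cR^*B$ is analytic. It vanishes in the interior of $K$, so it
vanishes in the whole disc. Thirdly,
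\begin{equation*}
r(se_\phi)=\frac1{2\pi}\int_{\mathbf T}b(\phi+\alpha,s\cos\alpha)\,d\alpha
\end{equation*}
is holomorphic in $\phi$ and bounded by $\delta$ for
$|\operatorname{Im}\phi|\le\log\rho_1$. Its $m$th Fourier coefficient in
$\phi$ is thus at most $\delta\rho_1^{-|m|}$ in modulus. The last two
properties give
\begin{equation}\label{entries}
|(Th_k,h_l)|\le2\delta\rho_1^{-|k-l|}
\int_{(1+3\eta)\lambda}^\infty|\ell_{k,l}(s)|\,s\,ds .
\end{equation}

\emph{Step 3: the matrix estimate.} If $\lambda\le1$ then $\inf_kp_k\ge c$,
by Lemma \ref{Lem:tails} with $\lambda=1$, and \eqref{goal} follows from the
first property.

Let $\lambda\ge1$, and call $k$ \emph{low} if $2k\le(1+2\eta)^2\lambda^2$.
Suppose $k$ is low, $l$ is arbitrary and $s\ge(1+3\eta)\lambda$. Then
\begin{equation*}
S_k(s)\ge S_k((1+\eta)\lambda)+\tfrac12\big(s-(1+2\eta)\lambda\big)^2,
\qquad S_l(s)\ge S_l((1+\eta)\lambda).
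\end{equation*}
By Lemma \ref{Lem:tails} we have
$e^{-S_j((1+\eta)\lambda)}\le e^{C\lambda}\sqrt{p_j}$ for every $j$. Also
$(1+k)^{1/4}(1+l)^{1/4}\le C\lambda(1+|k-l|)^{1/4}$. Fix $q$ with
$\sqrt2/\rho_1<q<1$. From \eqref{entries} and Lemma \ref{Lem:Laguerre} we
obtain
\begin{equation*}
|(Th_k,h_l)|\le C\delta\,\lambda^2e^{C\lambda-\eta^2\lambda^2/2}\,
q^{|k-l|}\sqrt{p_kp_l}
\le C\delta\,q^{|k-l|}\sqrt{p_kp_l}.
\end{equation*}
By symmetry the same bound holds if $l$ is low.

Let $\widetilde f$ be the part of the Hermite expansion of $f$ whose indices
are not low. The difference $(Tf,f)-(T\widetilde f,\widetilde f)$ involves
only entries with a low index. By Schur's test it is at most
$C\delta\sum p_k|f_k|^2$ in modulus. Finally
\begin{equation*}
|(T\widetilde f,\widetilde f)|\le\delta\|\widetilde f\|_{L^2}^2
\le C\delta\sum_kp_k|f_k|^2
\end{equation*}
by Lemma \ref{Lem:tails}. This proves \eqref{goal}. For small $\ep$ the right
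side of \eqref{split} is then non-negative.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Necessary conditions}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the hypotheses in Section \ref{sec2} cannot be weakened. To
exclude zeros of the curvature we need a lemma on model sets. Its case $p=1$
is the result on the quadrant in \cite{DDL,Le}.

\begin{lemma}\label{Lem:model}
Let $1\le p<\infty$ with $p\ne2$. Then \eqref{Flandrin} fails for
$\Omega_p=\{(x,\xi)\,;\,\xi\le-|x|^p\}$ and some $f\in\mathscr S(\re)$.
\end{lemma}

\begin{proof}
Suppose \eqref{Flandrin} holds for $\Omega_p$. By covariance under
$(x,\xi)\mapsto(\alpha x,\xi/\alpha)$ it holds for
$\{\xi\le-|x|^p/\beta\}$ for every $\beta>0$. Fix an even integer $\nu>p$,
and let $f$ be a finite linear combination of the entire functions
$ne^{-(n(x-x_j))^\nu}$ with $n>0$ and $x_j\in\re$. The function
$f(\cdot+i\beta/2)$ belongs to $\mathscr S(\re)$, and a change of contour shows
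that its Wigner distribution is $e^{-\beta\xi}W_f(x,\xi)$. Hence
\begin{equation*}
0\le\beta\iint_{\xi>-|x|^p/\beta}e^{-\beta\xi}W_f\,d\xi\,dx
=\iint_{t>-|x|^p}e^{-t}\,W_f(x,t/\beta)\,dt\,dx .
\end{equation*}
Since $|W_f(x,\xi)|\le Ce^{-cx^\nu}$ we may let $\beta\to\infty$. With
$k(t)=e^{|t/2|^p}$ this gives
\begin{equation*}
0\le2\pi\int e^{|x|^p}W_f(x,0)\,dx=\iint k(u+v)f(u)\overline{f(v)}\,du\,dv .
\end{equation*}
Letting $n\to\infty$ we find that $k(u+v)$ defines a positive semidefinite
form $Q$ on the linear combinations of point masses.

If $p<2$ and $t>0$ is small, then the value of $Q$ at
$\delta_t+\delta_{-t}-2\delta_0$ is
\begin{equation*}
2(k(2t)-1)-8(k(t)-1)=(2^{p+1}-8+o(1))\,(t/2)^p<0,
\end{equation*}
a contradiction. If $p>2$, set $v_t=\delta_t-\delta_{-t}$. Then
$Q(v_s,v_t)=2k(s+t)-2k(s-t)$ and $Q(v_t,v_t)=O(t^p)$ as $t\to0$. The
Cauchy--Schwarz inequality gives $k(s+t)-k(s-t)=o(t)$ for fixed $s$. Thus
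$k'=0$, again a contradiction.
\end{proof}

We also use two facts on the wave front set $WF$ and the analytic wave front
set $WF_A$. Let $u\in L^\infty(\re^2)$ and $\zeta_0\ne0$. First,
$(Z_0,\zeta_0)\notin WF(u)$ if
\begin{equation}\label{FBI}
\int u(Y)\,e^{-\lambda^2|Y-Z|^2+i\lambda^2\zeta\cdot Y}\,dY
\end{equation}
is $O(\lambda^{-N})$ for all $N$, uniformly for $(Z,\zeta)$ near
$(Z_0,-\zeta_0)$. Likewise $(Z_0,\zeta_0)\notin WF_A(u)$ if \eqref{FBI} is
$O(e^{-c\lambda^2})$ there (see \cite[Chapter~3]{Ma} and \cite{Sj}). Secondly,
if $u$ has compact support and $WF(u)$, respectively $WF_A(u)$, contains no
point $((t_0,s),(\pm1,0))$, then $\int u(t,s)\,ds$ is smooth, respectively
analytic, near $t_0$ \cite[Sections~8.2 and 8.5]{Ho}.

\begin{thm}\label{Thm:Nec}
Let $K\subseteq\re^2$ be a convex body. If $E_K(\lambda)=O(\lambda^{-N})$ for
every $N$, then $\partial K$ is smooth with positive curvature. If
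$E_K(\lambda)=O(e^{-c\lambda^2})$ for some $c>0$, then $\partial K$ is also
analytic.
\end{thm}

\begin{proof}
We begin with the regularity. Let $A=I-\op(1_{\lambda K})$, and let $X$ vary
in a compact subset of the interior of $K$. By \eqref{coherent} we have
$(A\varphi_{\lambda X},\varphi_{\lambda X})\le e^{-c\lambda^2}$. Hence
\eqref{CS} gives, uniformly in $Y\in\re^2$,
\begin{equation*}
|(A\varphi_{\lambda X},\varphi_{\lambda Y})|
\le E_K(\lambda)+C\lambda^{1/2}\big(e^{-c\lambda^2}+E_K(\lambda)\big)^{1/2}.
\end{equation*}
By \eqref{coherent} the left side is $\lambda^2/\pi$ times the modulus of
\eqref{FBI}, with $u=1-1_K$, $Z=(X+Y)/2$ and $\zeta=2\mathcal J(X-Z)$.

Wave front sets are conic, and those of a real function are symmetric in
$\zeta$. We conclude that $WF(1_K)$ contains no point $(Z,\zeta)$ such that
the line through $Z$ with normal $\zeta$ meets the interior of $K$. Under the
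second hypothesis the same holds for $WF_A(1_K)$.

In any orthonormal coordinates write
$K=\{(t,s)\,;\,t\in I,\ \beta_-(t)\le s\le\beta_+(t)\}$. Integrating $1_K$ and
$s1_K$ with respect to $s$, we see that $\beta_+-\beta_-$ and
$\beta_+^2-\beta_-^2$ are smooth (analytic) in the interior of $I$. Since
$\beta_+>\beta_-$ there, so are $\beta_+$ and $\beta_-$. Every boundary point
lies on a line that meets the interior of $K$. Hence $\partial K$ is smooth
(analytic).

We turn to the curvature. Suppose $\Phi_j$ are affine maps such that
$\det\Phi_j=\lambda_j^2\to\infty$ and $1_{\Phi_jK}\to1_\Omega$ almost
everywhere. By covariance
$\int_{\Phi_jK}W_f\le(1+E_K(\lambda_j))\|f\|_{L^2}^2$. Dominated convergence
shows that $\Omega$ satisfies \eqref{Flandrin}.

Assume that the curvature vanishes somewhere. After a rigid motion, $K$ is
given near the origin by $\xi\le-\beta(x)$, where $\beta\ge0$ is smooth and
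convex and $\beta(0)=\beta'(0)=\beta''(0)=0$. If the zero has finite order
$p$, then $\beta(x)=ax^p(1+o(1))$ with $a>0$ and $p\ge4$ even. The maps
$\Phi_j(x,\xi)=(jx,j^p\xi/a)$ give $\Omega=\Omega_p$, which contradicts Lemma
\ref{Lem:model}.

Suppose the zero has infinite order. If the point lies on a segment of
$\partial K$ we move it to an endpoint of the maximal segment. Thus we may
assume that $\beta^*(a)=\max(\beta(a),\beta(-a))$ is positive for $a>0$. As
$\beta^*$ vanishes faster than every power, for each $j$ there is
$a_j\in(0,1/j)$ such that
\begin{equation*}
\beta^*((1+1/j)a_j)\ge j^2\beta^*(a_j).
\end{equation*}
Along a subsequence the maximum on the left is attained on the same side of
the origin, say the right one. The convex functions
$\beta_j(x)=\beta(a_jx)/(j\beta^*(a_j))$ then satisfy $\beta_j\le1/j$ on
$[-1,1]$, and $\beta_j\ge j$ to the right of $1+1/j$. For
\begin{equation*}
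\Phi_j(x,\xi)=\sqrt j\,\Big(\frac x{a_j}-1,\ \frac\xi{j\beta^*(a_j)}\Big)
\end{equation*}
it follows that $\Omega$ is the quadrant $\{x<0,\ \xi<0\}$. Up to a null set
this is a rotation of $\Omega_1$, which again contradicts Lemma
\ref{Lem:model}.
\end{proof}

The last theorem shows that Theorem \ref{Thm:Disc} fails for every
$\rho\le\sqrt2$, and that the rate in Theorem \ref{Thm:Suff}~(2) is optimal.

\begin{thm}\label{Thm:NecDisc}
\begin{enumerate}
\item For every $\ep>0$ there is a real trigonometric polynomial $\psi$ with
$\|\psi\|_{\sqrt2}\le\ep$ such that $K_\psi$ is convex and
$E_{K_\psi}(\lambda)>0$ for some $\lambda$.
\item There is a convex body $K$, whose boundary is analytic with positive
curvature, such that $E_K(\lambda)\ge e^{-\lambda^2}$ for arbitrarily large
$\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $m\ge1$ and $\lambda=\sqrt m$. For $\|\psi\|_{L^\infty}\le\kappa\le1/2$
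set
\begin{equation*}
J_m(\psi)=\operatorname{Re}\int_{\lambda K_\psi}W_{h_0,h_m}
=\frac1\pi\int_{\mathbf T}\cos m\phi\int_0^{\lambda(1+\psi(\phi))}
\ell_{0,m}(s)\,s\,ds\,d\phi .
\end{equation*}
With $A=I-\op(1_{\lambda K_\psi})$ we have
$(Ah_0,h_0)\le e^{-m(1-\kappa)^2}$. Since $h_0\perp h_m$, \eqref{CS} gives
\begin{equation}\label{twostate}
J_m(\psi)^2\le Cm^{1/2}\big(e^{-m+2\kappa m}+E_{K_\psi}(\sqrt m)\big).
\end{equation}

By \eqref{generating}, $\ell_{0,m}(s)=(\sqrt2s)^me^{-s^2}/\sqrt{m!}$.
Stirling's formula yields
\begin{equation*}
s\,\ell_{0,m}(s)\ge c\,2^{m/2}m^{1/4}e^{-m/2-C\kappa m}
\quad\text{when}\quad|s/\lambda-1|\le\kappa .
\end{equation*}
Suppose $a>0$ and $\|\psi_0\|_{L^\infty}+a\le\kappa$. In the difference
$J_m(\psi_0+a\cos m\phi)-J_m(\psi_0-a\cos m\phi)$ the inner integral has the
sign of $\cos m\phi$, and its interval has length $2a\lambda|\cos m\phi|$. For
at least one choice of sign we therefore have
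\begin{equation}\label{lower}
|J_m(\psi_0\pm a\cos m\phi)|\ge c\,a\,2^{m/2}m^{3/4}e^{-m/2-C\kappa m}.
\end{equation}

For (1) take $\psi_0=0$ and $\kappa=a=\ep2^{-m/2}$, and let
$\psi=\pm a\cos m\phi$ with the sign from \eqref{lower}. Then
$\|\psi\|_{\sqrt2}=\ep$. For large $m$ the set $K_\psi$ is convex, and
\eqref{twostate} gives
\begin{equation*}
E_{K_\psi}(\sqrt m)\ge(c\ep^2m-C)e^{-m}>0 .
\end{equation*}

For (2) let $m_1$ be large and put $m_{j+1}=m_j^2$, $a_j=(4/5)^{m_j}$ and
$\kappa=\sum a_j$. Set $\psi=\sum\pm a_j\cos m_j\phi$, where the signs are
chosen successively so that the $j$th partial sum satisfies \eqref{lower}
with $m=m_j$ and $a=a_j$. Then $\psi$ is analytic and small in $C^2$, so
$K_\psi$ is a convex body with positive curvature. Since
$|W_{h_0,h_m}|\le1/\pi$, the later terms change $J_{m_j}$ by
$O(m_ja_{j+1})$, which is negligible compared with \eqref{lower}. We have
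$(4\sqrt2/5)^2=1.28$, and $\kappa$ is as small as we please. Hence for large
$j$ and $m=m_j$
\begin{equation*}
J_m(\psi)^2\ge(1.2)^me^{-m},\qquad e^{2\kappa m}\le(1.1)^m .
\end{equation*}
Now \eqref{twostate} gives $E_{K_\psi}(\sqrt{m_j})\ge e^{-m_j}$ for all large
$j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we supply the two estimates for Hermite functions from Section
\ref{sec1}.

\begin{proof}[Proof of Lemma \ref{Lem:Laguerre}]
Let $0<t\le y$, and set
\begin{equation*}
q=\max\big(\sqrt{t/y},\,1/\sqrt2\big),\qquad a=t/q,\qquad b=qy .
\end{equation*}
Then $t\le a\le b\le y$ and $ab=ty$, so $a+b\le t+y$. We shall apply Cauchy's
inequality to \eqref{generating} on $|z|=a$, $|w|=b$. With
$R=|2s-z|\ge2s-a$ we have $s\operatorname{Re}z=s^2+(a^2-R^2)/4$. The real part
of the exponent in \eqref{generating} is therefore at most
\begin{equation*}
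\frac{a^2-R^2}4+\frac{bR}2=\frac{a^2+b^2-(R-b)^2}4
\le\frac{a^2+b^2-(2s-a-b)_+^2}4 .
\end{equation*}

We claim that, with $\Gamma=t^2+y^2-a^2-b^2$,
\begin{equation}\tag{A.1}
2(s-t)_+^2+2(s-y)_+^2\le(2s-a-b)_+^2+\Gamma .
\end{equation}
First we check that $(a+b-2t)^2\le\Gamma$. If $t\ge y/2$, then
$a=b=\sqrt{ty}$, $\Gamma=(y-t)^2$ and $0\le a+b-2t\le y-t$. If $t<y/2$, then
$a=\sqrt2t$, $b=y/\sqrt2$ and
\begin{equation*}
\Gamma-(a+b-2t)^2=t\big((2\sqrt2-2)y-(7-4\sqrt2)t\big)\ge0 .
\end{equation*}
For $s\le y$, (A.1) now follows by squaring
$2(s-t)_+\le(2s-a-b)_++(a+b-2t)$. For $s\ge y$, the right side of (A.1) minus
the left side has $s$-derivative $4(t+y-a-b)\ge0$. This proves the claim.

We have $a^{-k}b^{-l}=q^{k-l}t^{-k}y^{-l}\le2^{|k-l|/2}t^{-k}y^{-l}$. Cauchy's
inequality and (A.1) give
\begin{gather*}
|\ell_{k,l}(s)|\le2^{|k-l|/2}\,\beta_k(s,t)\,\beta_l(s,y),
\\
\beta_k(s,t)=\sqrt{2^kk!}\;t^{-k}\exp\big(t^2/4-(s-t)_+^2/2\big).
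\end{gather*}
Since $\ell_{k,l}=\ell_{l,k}$, this holds for all $t,y>0$.

It remains to choose $t$, and likewise $y$. For $k=0$ we let $t\to0$ and get
$e^{-s^2/2}=e^{-S_0(s)}$. Let $k\ge1$. If $s\le\sqrt{2k}$, the choice
$t=\sqrt{2k}$ gives $\beta_k=(k!\,e^kk^{-k})^{1/2}\le Ck^{1/4}$. If
$s>\sqrt{2k}$ we take $t=s-\sqrt{s^2-2k}$. Then $\partial_t\beta_k=0$, so the
total derivative of $\log\beta_k$ with respect to $s$ is
$-(s-t)=-S_k'(s)$. In both cases $\beta_k\le Ck^{1/4}e^{-S_k(s)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:tails}]
Suppose $2k>(1+2\eta)^2\lambda^2$. Then $p_k$ is at least the integral of
$h_k^2$ over $|t|>\kappa\sqrt{2k}$, where $\kappa=(1+\eta)/(1+2\eta)<1$. This
integral is positive for every $k$. It tends to $(2/\pi)\arccos\kappa$ as
$k\to\infty$, because the distribution of $t/\sqrt{2k}$ under $h_k^2\,dt$
converges to the arcsine law (cf. \cite[Section~8.22]{Sz}). This gives the
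second estimate.

Suppose $2k\le(1+2\eta)^2\lambda^2$. The function $h=h_k$ satisfies
$h''=(t^2-2k-1)h$. On $[\sqrt{2k+1},\infty)$ the product $hh'$ increases to
zero, so the largest critical point $t_0\ge0$ of $h$ is smaller than
$\sqrt{2k+1}$. We may assume that $h$ is positive and decreasing on
$[t_0,\infty)$. Sonin's function $h^2+(h')^2/(2k+1-t^2)$ increases on
$[0,\sqrt{2k+1})$, and hence $h(t_0)=\max|h|$. Since $\int t^2h^2\,dt=k+1/2$,
at least half the mass of $h^2$ lies in $|t|\le\sqrt{2k+1}$. Thus
$h(t_0)^2\ge(4\sqrt{2k+1})^{-1}$.

On $[t_0,\infty)$ the function $y=-h'/h$ satisfies $y'=y^2-(t^2-2k-1)$. Fix
$t\ge t_0$ and put $\omega=S_k'(t+1)$. Then $y'\ge y^2-\omega^2$ on
$[t,t+1]$. If $y(t)>\omega+1$, then $v=y-\omega$ would satisfy $v'\ge v^2$
and $v(t)>1$, and would blow up before $t+1$. Hence $y(t)\le S_k'(t+1)+1$,
and
\begin{equation*}
h(t)\ge h(t_0)\exp\big(-S_k(t+1)-t\big),\qquad t\ge t_0 .
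\end{equation*}
Let $t_1=\max(t_0,(1+\eta)\lambda)$, so that $t_1\le C\lambda$ and
$p_k\ge h(t_1+1)^2$. Since $S_k(t_0)\le S_k(\sqrt{2k+1})\le1$, we have
$S_k(t_1+2)\le S_k((1+\eta)\lambda)+C\lambda$. The first estimate follows.
\end{proof}

\end{document}
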